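# Thermal currents of chiral fermions on stationary spacetimes and the replacement rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the 'replacement rule' of Loganayagam–Surówka and Jensen–Loganayagam–Yarom for Weyl and Dirac fields in external backgrounds. The rule predicts equilibrium charge and energy currents from the anomaly polynomial. We show that it holds to all orders at high temperature, up to local magnetization currents. This covers every stationary globally hyperbolic spin spacetime of even dimension, with arbitrary stationary gauge fields and mass terms. We then go beyond the high temperature expansion. If the background is flat around the boundary of a hypersurface, the same formula gives the flux at any temperature, with an error exponentially small in the size of the flat region. In particular, the chiral vortical formula is exact for the total current along a vortex tube.

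## 1 Introduction

A rotating gas of chiral fermions carries a current even in thermal equilibrium. For one Weyl field in Minkowski space, A. Vilenkin [Vil79] found on the rotation axis, to first order in the angular velocity $\Omega$,
$$J=\Big(\frac{\mu^2}{4\pi^2}+\frac{T^2}{12}\Big)\Omega ,\tag{1.1}$$
where $T$ is the temperature and $\mu$ the chemical potential. K. Landsteiner, E. Megías and F. Pena-Benitez [LMP11] noticed that the coefficient of $T^2$ is proportional to that of the mixed gravitational anomaly, although no curvature is present.

R. Loganayagam and P. Surówka [LS12] extended (1.1) to flat spacetimes of any even dimension, starting from an adiabaticity postulate. They observed that the answer arises from the anomaly polynomial by a substitution. The general form of this *replacement rule* is due to K. Jensen, R. Loganayagam and A. Yarom [JLY14]. For spin-1/2 fields it says that the anomalous currents are generated by
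$$\hat A(R)\wedge\operatorname{ch}(F)\wedge e^{\mu f/2\pi}\wedge\frac{Tf/2}{\sin (Tf/2)},\tag{1.2}$$
where $R$ is the Riemann curvature, $F$ the gauge curvature and $f$ the vorticity two-form of the Killing field.

The argument of [JLY14] is meant for arbitrary quantum field theories. It assumes a local derivative expansion of the partition function and a consistency condition with the Euclidean vacuum. Its authors point out that the conclusion fails for gravitinos, and they ask for a cleaner derivation. For free fields in four dimensions, the coefficient of $T^2$ has also been obtained from a zeta-regularized sum over Kaluza–Klein modes [GS15, DK14]. See [SK18, LMQS26] for other formal derivations.

On the mathematical side, the chiral anomaly itself has been derived in Lorentzian signature by C. Bär and A. Strohmaier [BS16]. Thermal states on stationary spacetimes satisfy the Hadamard condition [SV00], so their currents are well defined. For spatially compact stationary spacetimes, Weyl laws and trace formulae were proved by A. Strohmaier and S. Zelditch [SZ21] in the scalar case and by O. Islam [Isl23] in the Dirac case. These results do not identify the anomalous terms, whose depth in the spectral expansion grows with the dimension. To our knowledge, the following question has had no rigorous answer even for free fields: *Do the currents of thermal states on a general stationary spacetime obey the replacement rule?*

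We answer it affirmatively for spin-1/2 fields in external backgrounds. We always compare two thermal states, so that all renormalization ambiguities cancel. Three aspects of the result deserve mention.

- It is *local*. The Cauchy surface may be non-compact, and nothing is assumed at infinity. The existence and covariance of the derivative expansion are part of the conclusion.
- It is a *non-renormalization theorem*. Masses, electric potentials and all other couplings of order zero change the expansion only by magnetization currents.
- It has a counterpart *beyond the derivative expansion*. For suitable hypersurfaces, (1.2) gives the flux even where the curvature and the vorticity are large compared with $T$. For straight magnetic flux tubes an exact formula of this kind was derived in [MZ05]. We do not know of an earlier one for vorticity.

The paper is organized as follows.

In Section 2 we define the currents and establish their locality, their independence of the time function and a reciprocity relation. The use of reciprocity to control deformations of equilibrium currents is familiar from lattice systems [Kit06, Appendix D], [KS19].

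Section 3 contains the local formula (*Theorem 3.2*) and the replacement rule (*Corollary 3.7*). We treat static backgrounds first. The general case follows because a mode of frequency $\lambda$ sees the vorticity as a magnetic field $\lambda f$. This idea underlies [LS12, GS15, DK14], and *Proposition 3.6* turns it into an identity valid to all orders.

Section 4 is devoted to arbitrary temperatures (*Theorem 4.3* and *Corollaries 4.4, 4.5*). Section 5 discusses what remains open. Appendix A collects the facts on functional calculus and index theory that we need.

### 1.1 Notations

The dimension of space is an odd number $n\geq1$. All geometric data are smooth. The degree $p$ part of a form $\omega$ is $[\omega]_p$, and $U(y,\ell)$ is the open Riemannian ball of radius $\ell$ around $y$. We write $\operatorname{tr}$ for fibrewise traces and $\operatorname{Tr}$ for operator traces.

$\mathcal S$ is the space of real Schwartz functions of $\lambda\in\mathbb R$. For $g\in\mathcal S$ we set $g_\varepsilon(\lambda)=g(\varepsilon\lambda)$ and define $\hat g$ by $g(\lambda)=\int\hat g(t)e^{-i\lambda t}dt$. As usual, $\langle\lambda\rangle=(1+|\lambda|^2)^{1/2}$. The sign $\sim$ denotes an asymptotic expansion as $\varepsilon\searrow0$, valid with all derivatives on compact sets.

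## 2 Currents in the stationary case

### 2.1 Dirac equation

**Definition 2.1.** A *background* consists of:

1. an oriented Riemannian spin manifold $(\Sigma,h)$ of dimension $n$, with spinor bundle $S$;
2. a real one-form $a$ with $|a|_h<1$, such that $\{t=0\}$ is a Cauchy surface of $\mathbb R\times\Sigma$ for the metric
$$-(dt-a)^2+h;\tag{2.1}$$
3. a Hermitian bundle $E=E_+\oplus E_-$ with a unitary connection on each summand;
4. a Hermitian endomorphism $Q$ of $W=S\otimes E$.

It is *static* if $a=0$, and *closed* if $\Sigma$ is closed.

We denote by $R$ and $F$ the curvatures of $h$ and $E$, and set
$$f=da,\qquad I=\hat A(R)\wedge\big(\operatorname{tr}_{E_+}e^{iF/2\pi}-\operatorname{tr}_{E_-}e^{iF/2\pi}\big).$$
Let $\sigma_S(\xi)$ be Hermitian Clifford multiplication, normalized by $\sigma_S(\xi)^2=|\xi|^2$ and $\sigma_S(e^1)\cdots\sigma_S(e^n)=i^{(n-1)/2}$ in an oriented orthonormal coframe. Put $\sigma=\pm\sigma_S\otimes1$ on $S\otimes E_\pm$. The field equation is
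$$iB\,\partial_t\psi=D\psi,\qquad D=-i\sum_k\sigma(e^k)\nabla_{e_k}+Q,\qquad B=1+\sigma(a).\tag{2.2}$$

This is the general stationary Dirac equation. Indeed, a globally hyperbolic spacetime with a complete timelike Killing field is conformal to (2.1) by a stationary factor. After the usual conformal rescaling of $\psi$, the Dirac equation written in the orthonormal frame $\partial_t,\ e_k+a(e_k)\partial_t$ takes the form (2.2). The bundles $E_\pm$ carry the two chiralities. The term $Q$ contains the electric potential, the masses and a spin connection term linear in $f$.

Replacing $\nabla$ by $\nabla-iA$, for a real one-form $A$, replaces $D$ by $D-\sigma(A)$ and $I$ by $I\wedge e^{dA/2\pi}$.

Let $\mathcal H$ be the completion of $C_c^\infty(\Sigma,W)$ for the scalar product $(u|Bv)$, where $(\cdot|\cdot)$ is the $L^2$ product. The evolution (2.2) is unitary on $\mathcal H$ and preserves $C_c^\infty$. Hence $H=B^{-1}D$ is essentially self-adjoint [Che73]. Its closure is also denoted $H$.

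### 2.2 Thermal states

For $g\in\mathcal S$ let $K_g=g(H)B^{-1}$. Let $k_g(x)\in\operatorname{End}W_x$ be the value on the diagonal of its integral kernel with respect to the Riemannian volume. We define an $(n-1)$-form $j(g)$ by
$$\theta\wedge j(g)=\operatorname{tr}\big(\sigma(\theta)k_g\big)\operatorname{vol}\quad\text{for all one-forms }\theta.\tag{2.3}$$

**Lemma 2.2.** *The kernel of $e^{-itH}K_g$ is smooth in all variables. On compact sets, each of its derivatives is bounded by $C\sup\langle\lambda\rangle^p|g|$ for some $C$ and $p$. Moreover,*
$$|j(g)(x)|\le w(x)\sup\langle\lambda\rangle^{n+1}|g|,$$
*where $w$ is locally bounded, with a bound depending only on the background near $x$.*

**Proof.** By local elliptic regularity and Sobolev embedding, the map
$$A_x:\mathcal H\to W_x,\qquad A_xu=\big((H+i)^{-(n+1)/2}u\big)(x),$$
is bounded. We have $k_g(x)=A_x\langle H\rangle^{n+1}g(H)A_x^*$, so we can take $w(x)=\operatorname{tr}A_xA_x^*$. Higher powers of $(H+i)^{-1}$ control the derivatives in the same way. ∎

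Let $\rho_{T,\mu}(\lambda)=(1+e^{(\lambda-\mu)/T})^{-1}$ with $T>0$. The *thermal state* is the quasi-free state on the CAR algebra over $\mathcal H$ with density $\rho_{T,\mu}(H)$. Its two-point functions are the kernels of
$$e^{-i(t-t')H}\big(1-\rho_{T,\mu}(H)\big)B^{-1}\quad\text{and}\quad e^{-i(t-t')H}\rho_{T,\mu}(H)B^{-1}.$$
The next fact is essentially known [SV00]. We check it for general $Q$ and $\mu$ with the spectral criterion of [Wro12, Section 2.2].

**Proposition 2.3.** *Thermal states satisfy the Hadamard condition.*

**Proof.** Up to an element of $\mathcal S$, the function $\rho_{T,\mu}$ equals $1$ for $\lambda\le-1$ and $0$ for $\lambda\geq1$. By Lemma 2.2, the two-point functions therefore have time frequencies in opposite half-lines, up to smooth kernels. As shown in [Wro12], their wave front sets then lie in the corresponding closed half-spaces of frequencies. Frequency zero does not occur, because they are bi-solutions and $D$ is elliptic. The two wave front sets are thus disjoint. Since the two-point functions add up to the propagator, they are the positive and negative frequency halves of its wave front set. ∎

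The currents can therefore be renormalized by point splitting, with a subtraction which does not depend on the state. Fix two pairs $(T,\mu)$ and $(T',\mu')$, and let $\Delta$ denote the difference between the corresponding quantities. Equation (2.2) conserves the density $\psi^*B\psi$, with flux $\psi^*\sigma\psi$. So the fluxes of charge and of canonical Killing energy, per unit of $t$, satisfy
$$\Delta j^{\rm ch}=j(\Delta\rho),\qquad\Delta j^{\rm en}=j(\lambda\,\Delta\rho).\tag{2.4}$$
Both $\Delta\rho$ and $\lambda\Delta\rho$ belong to $\mathcal S$.

### 2.3 Locality, covariance and reciprocity

The first lemma is the finite propagation speed argument of [CGT82].

**Lemma 2.4.** *Suppose that two backgrounds are identified over an open set $U$.*

1. *Their kernels $k_{g_\varepsilon}$ differ by $O(\varepsilon^\infty)$ in $C^\infty(U)$.*
2. *Suppose that $U=U(y,\ell)$ is relatively compact in both, that $|a|\le\kappa<1$ on $U$, and that $\operatorname{supp}\hat g\subset\{|t|<(1-\kappa)\ell\}$. Then $k_g(y)$ is the same for both.*

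**Proof.** Where $|a|\le\kappa$, we have $\sigma(\xi)\le(1-\kappa)^{-1}B$ for unit $\xi$. Solutions thus propagate with speed at most $(1-\kappa)^{-1}$, and the two evolutions agree as long as the solution stays in $U$. Claim 2 follows from $g(H)=\int\hat g(t)e^{-itH}dt$.

For claim 1, cut off the Fourier transform of $g_\varepsilon$ to a small fixed neighbourhood of $t=0$. This changes $g_\varepsilon$ by $O(\varepsilon^\infty)$ in $\mathcal S$, which is negligible by Lemma 2.2. Then apply claim 2 on small balls. ∎

A small neighbourhood of any point can be transplanted into a background on a torus with trivial bundles, by cutting off the data. Questions about asymptotic expansions can therefore be studied on a torus.

**Lemma 2.5.** *Let $\Sigma$ be closed, and let $\varphi$ be a real function with $|a+d\varphi|<1$. Then $k_g$ does not change when $a$ is replaced by $a+d\varphi$.*

**Proof.** Multiplication by $e^{i\lambda\varphi}$ maps $\ker(D-\lambda B)$ onto $\ker(D-\lambda B-\lambda\sigma(d\varphi))$. For $u,v$ in the first space,
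$$(u|\sigma(d\varphi)v)=i\big(u\big|[D-\lambda B,\varphi]v\big)=0.$$
So this map is unitary for the respective scalar products. It remains to note that $k_g(x)=\sum_ig(\lambda_i)u_i(x)u_i(x)^*$, where $(u_i)$ is an orthonormal eigenbasis of $H$. ∎

In the next lemma $B$ may be any positive definite endomorphism. For a Hermitian endomorphism $V$, let $\delta_V$ be the derivative at $r=0$ along $D+rV$. Let $\delta'_V$ be the derivative along $B+rV$.

**Lemma 2.6.** *Let $\Sigma$ be closed. The kernel of $K_g$ depends smoothly on such perturbations, and $\delta_VK_g$ is continuous in $V$, for the $C^\infty$ topologies. For Hermitian endomorphisms $V$ and $C$,*
$$\delta_V\operatorname{Tr}g(H)=\operatorname{Tr}(VK_{g'}),\tag{2.5}$$
$$\delta_C\operatorname{Tr}(VK_g)=\delta_V\operatorname{Tr}(CK_g),\tag{2.6}$$
$$\delta'_C\operatorname{Tr}(VK_g)=-\delta_V\operatorname{Tr}(CK_{\lambda g}).\tag{2.7}$$

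**Proof.** Write $g(H)=(H-i)^{-p}G(H)(H-i)^{-p}$ with $G=(\lambda-i)^{2p}g$. The operator $(H-i)^{-1}=(D-iB)^{-1}B$ depends smoothly on the perturbation as a map from any Sobolev space to the next one. By (A.1), $G(H)$ depends smoothly on it in operator norm. As $p$ is arbitrary, the regularity statements follow.

We have $(D-zB)^{-1}=\sum_i(\lambda_i-z)^{-1}u_i(u_i|\cdot)$. Set $V_{ik}=(u_i|Vu_k)$, and let $g[\lambda,\lambda']$ be the divided difference of $g$. Differentiating (A.1) gives
$$\delta_VK_g=\sum_{i,k}g[\lambda_i,\lambda_k]\,V_{ik}\,u_i(u_k|\cdot),\qquad\delta'_VK_g=-\sum_{i,k}(\lambda g)[\lambda_i,\lambda_k]\,V_{ik}\,u_i(u_k|\cdot).$$
The divided differences decay rapidly in $\min(|\lambda_i|,|\lambda_k|)$. Since $V$ is bounded on all Sobolev spaces, $|V_{ik}|\le c_p(\langle\lambda_i\rangle/\langle\lambda_k\rangle)^{p}$ for all $p\in\mathbb Z$. Hence both series converge absolutely in trace norm.

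Formula (2.5) follows from $\operatorname{Tr}g(H)=\operatorname{Tr}(BK_g)$. Formulae (2.6) and (2.7) follow from the symmetry of the divided differences. ∎

## 3 High temperature case

### 3.1 Local formula

**Definition 3.1.** Fix $n$ and the ranks of $E_\pm$. A rule assigning to each background a form, or a section of $\operatorname{End}W$, is *local covariant* if its components are fixed polynomials in the components of $R,F,f,Q$ and their covariant derivatives. The polynomials must be the same in all oriented orthonormal spin frames and all unitary frames of $E_\pm$. We give *weight* $2$ to $R$ and $F$, and weight $1$ to $f$, $Q$ and each derivative.

The one-form $a$ depends on the choice of the time function and is not local covariant. By a *magnetization current* we mean the exterior derivative of a local covariant $(n-2)$-form. For $n=1$ there are none. Define
$$\alpha(g)=\frac1{2\pi}\int_{\mathbb R}g(\lambda)\,\big[I\wedge e^{\lambda f/2\pi}\big]_{n-1}\,d\lambda.\tag{3.1}$$
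Apart from the factor $\hat A(R)$, the integrand is the 'chiral spectral current' proposed in [LS12].

**Theorem 3.2.** *For each $g\in\mathcal S$ there are local covariant $(n-2)$-forms $M_l(g)$ of weight $l-1$ such that, on every background,*
$$j(g_\varepsilon)\sim\alpha(g_\varepsilon)+\sum_{l\geq2}\varepsilon^{l-n}\,dM_l(g).\tag{3.2}$$
*The expansion is uniform in smooth compact families of closed backgrounds.*

No part of $\alpha$ can be absorbed into the magnetization currents, as the next statement shows.

**Proposition 3.3.** *Let $P$ be a polynomial, of form degree $n-1$, in $f$, the Pontryagin forms of $h$ and the Chern forms of $E_\pm$. If $P$ is a magnetization current, then $P=0$.*

**Proof.** Every closed two-form is locally $da$ with $|a|<1$. The identity $P=dM$ is local, so it holds with any closed two-form in place of $f$. Apply it on $\mathbb R\times Y$, where $Y$ is a closed spin manifold and $f$ is the Chern form of a line bundle over $Y$. Integrating over $Y$, we see that the characteristic number defined by $P$ vanishes for all $Y$ and all bundles. By rational spin bordism [Sto68], the mixed Pontryagin and Chern numbers are linearly independent. ∎

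By Proposition A.1 there is an expansion
$$k_{g_\varepsilon}\sim\sum_{l\geq0}\varepsilon^{l-n}e_l(g).\tag{3.3}$$
Let $j_l(g)$ be obtained from $e_l(g)$ as in (2.3). For static backgrounds we write $e^0_l$ and $j^0_l$. These are local covariant of weight $l$ by Remark A.2. We compute $j_l^0$ first, and then express $j_l$ in terms of it.

### 3.2 Static backgrounds

The perturbation $D+r\sigma(\theta)$ can be realized by changing the connection to $\nabla+ir\theta$. We understand $\delta_{\sigma(\theta)}$ in this way when it acts on local covariant quantities.

**Lemma 3.4.** *Let $L$ be a local covariant function of weight $l$. There is a local covariant $(n-2)$-form $M$ of weight $l-2$ such that, on closed backgrounds,*
$$\delta_{\sigma(\theta)}\int_\Sigma L\operatorname{vol}=\int_\Sigma\theta\wedge dM\quad\text{for all real one-forms }\theta.$$

**Proof.** Averaging over the compact structure group, we may represent $L$ by an invariant polynomial. The change of connection is central, so it does not affect covariant derivatives of endomorphisms. It only replaces $F$ by $F+ir\,d\theta$.

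The variation of $L$ is therefore a finite sum of contractions of $\nabla^kd\theta$ with covariant polynomial tensors. Integrating by parts gives $\int d\theta\wedge M=\int\theta\wedge dM$. ∎

**Proposition 3.5.** *There are local covariant forms $M^0_l(g)$ of weight $l-1$ such that*
$$j^0_l(g)=\delta_{l,n-1}\,\frac{1}{2\pi}\Big(\int g\,d\lambda\Big)[I]_{n-1}+dM^0_l(g).\tag{3.4}$$

**Proof.** The statement is local, so we may take $\Sigma$ closed and test (3.4) against arbitrary $\theta$. The expansion (3.3) is uniform in parameters, and its coefficients are smooth in them. Hence (2.5) and (2.6) pass to the coefficients, as one sees by first integrating them over an interval or a rectangle of parameters.

1. Suppose $\int g=0$. Then $g=G'$ with $G\in\mathcal S$. Formula (2.5) for $G_\varepsilon$ gives
$$\int\theta\wedge j_l^0(g)=\delta_{\sigma(\theta)}\int\operatorname{tr}e^0_{l+1}(G)\operatorname{vol},$$
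and Lemma 3.4 yields (3.4). By linearity it remains to treat one function of integral $1$. We take $\gamma(\lambda)=\pi^{-1/2}e^{-\lambda^2}$.

2. Let $l\neq n-1$. Uniqueness of asymptotic expansions gives $j^0_l(\gamma_2)=2^{l-n}j^0_l(\gamma)$, where $\gamma_2(\lambda)=\gamma(2\lambda)$. Thus
$$(1-2^{l-n+1})\,j^0_l(\gamma)=j^0_l(\gamma-2\gamma_2).$$
The function $\gamma-2\gamma_2$ has integral zero, so step 1 applies.

3. Let $l=n-1$ and $Q=0$. Then $\int\theta\wedge j^0_{n-1}(\gamma)$ is the constant term in the expansion of $\varepsilon\pi^{-1/2}\operatorname{Tr}(\sigma(\theta)e^{-\varepsilon^2D^2})$. By Theorem A.3 it equals $\frac1{2\pi}\int\theta\wedge I$.

4. Let $l=n-1$ and let $Q$ be arbitrary. Consider the family $sQ$ with $s\in[0,1]$. By (2.6),
$$\frac{d}{ds}\int\theta\wedge j^0_{n-1}(\gamma;sQ)=\delta_{\sigma(\theta)}\int\operatorname{tr}\big(Q\,e^0_{n-1}(\gamma;sQ)\big)\operatorname{vol}.$$
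The function $\int_0^1\operatorname{tr}(Q\,e^0_{n-1}(\gamma;sQ))\,ds$ is local covariant of weight $n$. By Lemma 3.4, switching on $Q$ adds only a magnetization current. ∎

### 3.3 Stationary backgrounds

Given a background, consider for $r\in\mathbb R$ the *static* background with the same $h$ and $Q$ and with connection $\nabla-ira$. Its Dirac operator is $D-r\sigma(a)$. Its coefficients $e^0_N(g)$ are obtained by replacing $F$ with $F-irf$, so they are polynomials in $r$.

Let $e^0_{N,p}(g)$ be the coefficient of $r^p$. It is local covariant of weight $N-p$, and it vanishes for $2p>N$. We define $j^0_{N,p}$ and $M^0_{N,p}$ in the same way.

**Proposition 3.6.** *On every background,*
$$e_l(g)=\sum_{p=0}^{l}e^0_{l+p,p}(\lambda^pg).\tag{3.5}$$
*In particular, $e_l(g)$ is local covariant of weight $l$.*

**Proof.** We may take $\Sigma$ closed. Fix a point $x_0$ and coordinates centred at it.

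We first arrange that $a(x_0)=0$. Let $b$ be the one-form with constant coefficients equal to $a(x_0)$. Choose a cutoff $0\le\chi\le1$, equal to $1$ near $x_0$, with support so small that $|a-sb|<1$ there for all $s\in[0,1]$. For
$$\varphi=-\delta\,\chi\tanh(b\cdot x/\delta)$$
we have $d\varphi=-\chi\cosh^{-2}(b\cdot x/\delta)\,b+O(\delta)$. If $\delta$ is small, then $|a+d\varphi|<1$ everywhere, and $a+d\varphi$ vanishes at $x_0$. Replacing $a$ by $a+d\varphi$ does not change the left side of (3.5), by Lemma 2.5. It does not change the right side, which depends on $a$ only through $f$.

Now assume $a(x_0)=0$, and put $P_0=\sigma(\xi)-z$. By (A.2), $e_l(g)$ is computed from
$$q_l=(-P^{-1}D)^lP^{-1},\qquad P=P_0-z\sigma(a).$$
Let $q_{l,p}$ be the sum of all words made of $l$ letters $-P_0^{-1}D$ and $p$ letters $P_0^{-1}\sigma(a)$, applied to $P_0^{-1}$. At $x_0$ each factor $a$ must be differentiated, so $q_{l,p}(x_0)=0$ for $p>l$. For fixed $\xi$ and non-real $z$, the Neumann series for $P^{-1}$ converges near $x_0$ with all derivatives. Hence
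$$q_l(x_0)=\sum_{p\le l}z^pq_{l,p}(x_0).$$

For the static background with operator $D-r\sigma(a)$, the corresponding symbols are
$$\big(-P_0^{-1}(D-r\sigma(a))\big)^NP_0^{-1}=\sum_{l+p=N}r^pq_{l,p}.$$
So inserting $q_{l,p}$ into (A.2) gives $e^0_{l+p,p}(g)$. Finally, if $\tilde g$ is an almost analytic extension of $g$, then $z^p\tilde g$ is one of $\lambda^pg$. This proves (3.5). ∎

**Proof of Theorem 3.2.** Apply (3.4) to the connection $\nabla-ira$, for which $I$ becomes $I\wedge e^{rf/2\pi}$. Take the coefficient of $r^p$ and insert it into (3.5). We obtain
$$j_l(g)=\sum_{p=0}^l\frac{\delta_{l+p,n-1}}{2\pi}\Big(\int\lambda^pg\,d\lambda\Big)\,[I]_{n-1-2p}\wedge\frac{(f/2\pi)^p}{p!}+dM_l(g),$$
where $M_l(g)=\sum_pM^0_{l+p,p}(\lambda^pg)$ has weight $l-1$.

If $l+p=n-1$, then $\varepsilon^{l-n}\int\lambda^pg=\int\lambda^pg_\varepsilon$, and the condition $p\le l$ reads $2p\le n-1$. The first terms therefore sum to $\alpha(g_\varepsilon)$.

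The form $M_0$ vanishes because its weight is negative. The form $M_1$ has constant components, and it vanishes because there is no non-zero $SO(n)$-invariant form of degree $n-2$. Uniformity follows from Proposition A.1. ∎

### 3.4 The replacement rule

Consider the power series
$$v_{T,\mu}(x)=\frac1x\Big(e^{\mu x/2\pi}\frac{Tx/2}{\sin(Tx/2)}-1\Big)=\frac{\mu}{2\pi}+\Big(\frac{\mu^2}{8\pi^2}+\frac{T^2}{24}\Big)x+\Big(\frac{\mu^3}{48\pi^3}+\frac{\mu T^2}{48\pi}\Big)x^2+\dots$$
and set
$$\alpha^{\rm ch}=[I\wedge v_{T,\mu}(f)]_{n-1},\qquad\alpha^{\rm en}=2\pi\,[I\wedge v'_{T,\mu}(f)]_{n-1}.$$

**Corollary 3.7.** *Multiply $T,\mu,T',\mu'$ by a common factor $\varepsilon^{-1}$. On every background, the forms*
$$\Delta j^{\rm ch}-\Delta\alpha^{\rm ch}\qquad\text{and}\qquad\Delta j^{\rm en}-\Delta\alpha^{\rm en}$$
*have complete expansions in powers of $\varepsilon$, all of whose coefficients are magnetization currents.*

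**Proof.** The function $-\partial_\lambda\rho_{T,\mu}$ is the logistic probability density, with moment generating function $e^{\mu s}\pi Ts/\sin(\pi Ts)$. Integration by parts gives, for small $x$,
$$\frac1{2\pi}\int\Delta\rho(\lambda)\,e^{\lambda x/2\pi}d\lambda=\Delta v(x).\tag{3.6}$$
This identity and its derivative in $x$ show that
$$\alpha(\Delta\rho)=\Delta\alpha^{\rm ch},\qquad\alpha(\lambda\Delta\rho)=\Delta\alpha^{\rm en}.\tag{3.7}$$
Since $\rho_{T/\varepsilon,\mu/\varepsilon}(\lambda)=\rho_{T,\mu}(\varepsilon\lambda)$, the claim follows from (2.4) and Theorem 3.2. ∎

To compare with [JLY14, (1.4)], recall that $\hat A$ is the multiplicative class of $(y/2)/\sinh(y/2)$. The substitution of Pontryagin forms
$$p_k\longmapsto p_k-T^2f^2\wedge p_{k-1}$$
adds one formal root $y=iTf$, and so produces the last factor of (1.2). The Pontryagin forms in [JLY14] are built from a different connection, which changes them by derivatives of covariant transgression forms.

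For one neutral Weyl field and $n=3$ we get $\alpha^{\rm ch}=(\mu^2/8\pi^2+T^2/24)f$. On the axis of a rigid rotation $f=2\Omega\,dx^1\wedge dx^2$, and we recover (1.1). Curvature first enters the temperature dependent terms for $n=7$, where at $\mu=0$
$$\alpha^{\rm ch}=\frac{7T^4}{5760}f^3-\frac{T^2}{576}\,p_1\wedge f.$$

On a closed background, the rule also predicts Chern–Simons terms in the free energy. We state this for the entropy, which is minus the $T$-derivative of the free energy and needs no renormalization. It equals $\operatorname{Tr}s(H)$, where $s=-\rho\log\rho-(1-\rho)\log(1-\rho)\in\mathcal S$ and $\rho=\rho_{T,\mu}$.

**Corollary 3.8.** *There are local covariant $n$-forms $L_l$ of weight $l$ such that, on closed backgrounds,*
$$\operatorname{Tr}s_\varepsilon(H)\sim\int_\Sigma a\wedge\alpha(s_\varepsilon)+\sum_{l\geq0}\varepsilon^{l-n}\int_\Sigma L_l.$$
*Here $\alpha(s)=2\pi\big[I\wedge(x^{-1}\partial_Tv_{T,\mu})(f)\big]_{n-1}$.*

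**Proof.** We have
$$\operatorname{Tr}g(H)=\operatorname{Tr}(BK_g)=\int\operatorname{tr}k_g\operatorname{vol}+\int a\wedge j(g).$$
By Proposition 3.6, Theorem 3.2 and Stokes' theorem, we can take $L_l=\operatorname{tr}e_l(s)\operatorname{vol}+f\wedge M_l(s)$. The formula for $\alpha(s)$ follows from $\partial_\lambda s=-\partial_T\rho$ and (3.6) by an integration by parts. ∎

## 4 Arbitrary temperature case

### 4.1 An exact flux formula

A magnetization current contributes to the flux through a hypersurface only at its boundary. We now show that if the background is flat around this boundary, the flux is given by $\alpha$ without any expansion. Throughout this section we make the following assumption.

**Assumption 4.1.** *The metric $h$ is complete, and $\kappa:=\sup|a|<1$.*

**Definition 4.2.** Let $X\subset\Sigma$ be a compact oriented hypersurface, possibly with boundary. It is *$\ell$-admissible* if each $y\in\Sigma$ satisfies at least one of the following conditions:

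(a) $U(y,\ell)$ does not meet $\partial X$, and every closed curve in $U(y,\ell)$ has intersection number zero with $X$;

(b) $U(y,\ell)$ is isometric to a Euclidean ball centred at $y$, and $F$, $f$ and $Q$ vanish on it.

Condition (a) puts no restriction on the size of the fields.

**Theorem 4.3.** *Let $X$ be $\ell$-admissible, and let $g\in\mathcal S$ satisfy $\operatorname{supp}\hat g\subset\{|t|<(1-\kappa)\ell\}$. Then*
$$\int_Xj(g)=\int_X\alpha(g).$$

**Proof.** Choose $\ell'<\ell$ for which the support condition still holds.

*1. Reductions.* Take the double of a smooth compact domain containing the $3\ell$-neighbourhood of $X$. Extend the data from that neighbourhood to the double, keeping $|a|\le\kappa$. Then $X$ remains admissible, and $j(g)$ is unchanged on $X$ by Lemma 2.4. So we may assume that $\Sigma$ is closed.

Next we smooth the current of integration over $X$ by de Rham regularization [dR84, §15], which commutes with $d$ and enlarges supports arbitrarily little. It then suffices to prove
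$$\int\theta\wedge j(g)=\int\theta\wedge\alpha(g)$$
for smooth real one-forms $\theta$ with two properties:

- $\theta$ is exact near $\overline{U(y,\ell')}$ whenever $y$ satisfies (a);
- $R$, $F$, $f$ and $Q$ vanish near $\operatorname{supp}d\theta$.

The second property can be arranged because all points of $\partial X$ satisfy (b).

*2. A deformation.* For $s\geq1$, let $K^{(s)}_g$ be defined with the same $D$ and with $B$ replaced by $s+\sigma(a)$. With $\varepsilon=1/s$ we have
$$K_g^{(s)}=\varepsilon\,K_{g_\varepsilon}[\varepsilon a],\tag{4.1}$$
where the brackets indicate that $a$ is replaced by $\varepsilon a$. Lemmas 2.4(2) and 2.5 therefore apply to $K_g^{(s)}$ and $K^{(s)}_{\lambda g}$, with balls of radius $\ell'$.

Put $J(s)=\operatorname{Tr}(\sigma(\theta)K^{(s)}_g)$, so that $J(1)=\int\theta\wedge j(g)$. By (2.7) with $C=1$,
$$J'(s)=-\int_\Sigma\Lambda_y(\theta)\operatorname{vol}(y),\qquad\Lambda_y(\theta):=\delta_{\sigma(\theta)}\operatorname{tr}k^{(s)}_{\lambda g}(y).$$
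The functional $\Lambda_y$ is linear and continuous by Lemma 2.6. By Lemma 2.4, it depends only on the restrictions of $\theta$ and of the background to $U(y,\ell')$.

*3. We show that $\Lambda_y(\theta)=0$ for all $y$.* Since $D+r\sigma(d\varphi)=e^{-ir\varphi}De^{ir\varphi}$, the functional $\Lambda_y$ vanishes on exact forms. This settles the points satisfying (a).

Let $y$ satisfy (b). On $U(y,\ell)$ the connections are trivial, and $a=d\varphi$ with $|d\varphi|\le\kappa$. Choose a smooth radial $1$-Lipschitz map $\Pi:\mathbb R^n\to U(y,\ell)$ which is the identity on $U(y,\ell')$ and is constant outside a compact set. We can compute $\Lambda_y$ on a large flat torus with $a=d(\varphi\circ\Pi)$. By Lemma 2.5 we can then set $a=0$.

The background on the ball is now rotation invariant, and by Lemma 2.4 so is $\Lambda_y$. We may thus replace $\theta$ on the ball by its average over $SO(n)$. For $n\geq3$ this average is a radial one-form, hence exact on the ball. For $n=1$ every one-form is exact on the ball. In both cases $\Lambda_y(\theta)=0$.

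*4. The limit $s\to\infty$.* By step 3, $J$ is constant. Apply Theorem 3.2 to (4.1), using its uniformity in the family of one-forms $ua$, $u\in[0,1]$. The magnetization terms are multiples of $\int d\theta\wedge M_l$. They vanish, because $M_l$ has positive weight and all fields vanish near $\operatorname{supp}d\theta$. Moreover, the change of variable $\lambda\mapsto\varepsilon\lambda$ in (3.1) gives $\varepsilon\,\alpha(g_\varepsilon)[\varepsilon a]=\alpha(g)$. Hence
$$J(1)=\lim_{s\to\infty}J(s)=\int\theta\wedge\alpha(g).\qquad∎$$

### 4.2 Thermal fluxes

Let $w$ be as in Lemma 2.2, and put $\tilde w=w+\sum_p|[I]_{n-1-2p}\wedge f^p|$.

**Corollary 4.4.** *Let $0<b<\pi\min(T,T')$. There is a constant $C$, depending only on $n,b,T,\mu,T',\mu'$, such that for every $\ell$-admissible $X$,*
$$\Big|\int_X(\Delta j^{\rm ch}-\Delta\alpha^{\rm ch})\Big|+\Big|\int_X(\Delta j^{\rm en}-\Delta\alpha^{\rm en})\Big|\le Ce^{-b(1-\kappa)\ell}\int_X\tilde w\operatorname{vol}_X.$$

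**Proof.** Let $g$ be $\Delta\rho$ or $\lambda\Delta\rho$, and let $\tau=(1-\kappa)\ell$. The function $g$ is holomorphic for $|\operatorname{Im}\lambda|<\pi\min(T,T')$ and decays exponentially in closed substrips. So $\hat g$ and all its derivatives are $O(e^{-b'|t|})$ for some $b'>b$.

Take an even cutoff $\chi$, equal to $1$ for $|t|\le\tau-2$ and supported in $|t|\le\tau-1$, with derivatives bounded independently of $\tau$. If $\tau<3$, take $\chi=0$. Split $g$ according to $\hat g=\chi\hat g+(1-\chi)\hat g$. Theorem 4.3 applies to the first part. The second part is $O(e^{-b\tau})$ in $\mathcal S$, and we estimate its contribution by Lemma 2.2 and (3.1). We conclude with (3.7). ∎

If $X$ is closed and is the boundary of a possibly non-compact domain, it is admissible for every $\ell$. The formula is then exact, and the terms containing $f$ drop out by Stokes' theorem. We obtain the fluxes of $\int_XI$ chiral channels, as in the quantization of Hall edge currents [KRS02]. In the next example the vorticity does contribute.

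**Corollary 4.5.** *Let $\Sigma=\mathbb R^3$ and $Z=\{x_1^2+x_2^2\le1\}$. Suppose that outside $Z$ the metric $h$ is Euclidean, $F=0$, $Q=0$, and $a=\Gamma\,d\vartheta/2\pi$, where $\vartheta$ is the polar angle and $\Gamma\in\mathbb R$. Inside $Z$ the data are arbitrary, subject to Assumption 4.1. Let $X_r$ be the centred disc of radius $r$ in the plane $x_3=0$, and set*
$$\nu=\operatorname{rk}E_+-\operatorname{rk}E_-,\qquad\Phi=2\pi\int_{X_1}[I]_2.$$
*Then, for all positive temperatures and all chemical potentials,*
$$\lim_{r\to\infty}\int_{X_r}\Delta j^{\rm ch}=\Delta\Big[\nu\Gamma\Big(\frac{\mu^2}{8\pi^2}+\frac{T^2}{24}\Big)+\Phi\,\frac{\mu}{4\pi^2}\Big],$$
$$\lim_{r\to\infty}\int_{X_r}\Delta j^{\rm en}=\Delta\Big[\nu\Gamma\Big(\frac{\mu^3}{12\pi^2}+\frac{\mu T^2}{12}\Big)+\Phi\Big(\frac{\mu^2}{8\pi^2}+\frac{T^2}{24}\Big)\Big].$$

**Proof.** For $r>2$, the disc $X_r$ is admissible with $\ell=r/4$. Indeed, a ball of radius $\ell$ which misses $Z$ satisfies (b). A ball which meets $Z$ lies in $\{x_1^2+x_2^2<r^2\}$, where $X_r$ coincides with the separating plane $x_3=0$, so it satisfies (a).

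Outside $Z$, the coefficients of $H$ in local parallel frames are bounded with all derivatives, and $H$ is uniformly elliptic. Hence $\tilde w$ is bounded on the plane, and the error in Corollary 4.4 is $O(r^2e^{-b(1-\kappa)r/4})$. Finally, $\int_{X_r}f=\Gamma$ by Stokes' theorem, and the coefficients are read off from $v_{T,\mu}$. ∎

## 5 Discussion and outlook

We have proved the replacement rule for spin-1/2 fields in external backgrounds, and shown that it governs fluxes outside the range of the derivative expansion. The two $\hat A$-type factors of (1.2) have different origins in the proof. The form $\hat A(R)$ comes from the index theorem, while the thermal factor is the moment generating function of the logistic density. The link between the latter and the $\hat A$ series was already observed in [LS12, SK18].

Our results concern differences of thermal states. They say nothing about the part of the renormalized current which is independent of $T$ and $\mu$, where the renormalization prescription matters.

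We have not treated interacting theories, for which the rule remains unproved. Nor do we cover gravitinos or self-dual forms, which carry constraints and an indefinite fibre metric before gauge reduction. It would be interesting to find the form that replaces $I$ in (3.1) for these fields, since it should account for the failure of the rule for gravitinos.

## A Functional calculus and the index density

Every Schwartz function $g$ has an *almost analytic extension* $\tilde g$. This is a smooth, rapidly decreasing function supported in $|\operatorname{Im}z|\le1$, with $\bar\partial\tilde g=O(|\operatorname{Im}z|^\infty\langle z\rangle^{-\infty})$. The Helffer–Sjöstrand formula [DS99, Chapter 8] reads
$$K_{g_\varepsilon}=\frac1\pi\int_{\mathbb C}\bar\partial\tilde g(z)\,(\varepsilon D-zB)^{-1}\,d^2z.\tag{A.1}$$
In local coordinates and a unitary frame of $W$, put
$$P(x,\xi,z)=\sigma(x,\xi)-zB(x),\qquad q_l=(-P^{-1}D)^lP^{-1},$$
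where $D$ acts in the variable $x$. The following expansion is of a standard type. We include the proof because we need the exact form of the coefficients.

**Proposition A.1.** *The expansion (3.3) holds with*
$$e_l(g)(x)=\frac{1}{(2\pi)^n\sqrt{\det h(x)}}\int_{\mathbb R^n}\Big(\frac1\pi\int_{\mathbb C}\bar\partial\tilde g(z)\,q_l(x,\xi,z)\,d^2z\Big)d\xi.\tag{A.2}$$
*It is uniform in smooth compact families of closed backgrounds.*

**Proof.** By Lemma 2.4 we may take $\Sigma=(\mathbb R/2\pi\mathbb Z)^n$ with trivial bundles. The matrix $B^{-1/2}\sigma(\xi)B^{-1/2}$ is Hermitian, with eigenvalues of modulus at least $c|\xi|$. Hence $\|P^{-1}\|\le C\langle z\rangle|\operatorname{Im}z|^{-1}\langle\xi\rangle^{-1}$. By induction, each derivative of $q_l$ in $(x,\xi)$ is bounded on $\operatorname{supp}\tilde g$ by
$$C\langle z\rangle^{m}|\operatorname{Im}z|^{-m}\langle\xi\rangle^{-1-l}$$
for some $C$ and $m$.

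Let $b_l(x,\xi)$ be the inner integral in (A.2). The function $q_l$ is rational in $z$, with real poles of modulus at least $c|\xi|$. By Stokes' theorem, $b_l$ depends only on $g$ near these poles. Near a given large $\xi$ we may therefore cut $g$ off to $|\lambda|\geq c|\xi|/2$, which makes its Schwartz seminorms $O(|\xi|^{-\infty})$. So $b_l$ and its $x$-derivatives are Schwartz functions of $\xi$.

For $k\in\mathbb Z^n$ and $\xi=\varepsilon k$, the relation $Pq_l=-Dq_{l-1}$ gives
$$(\varepsilon D-zB)\Big(e^{ik\cdot x}\sum_{l<N}\varepsilon^lq_l\Big)=e^{ik\cdot x}\big(1+\varepsilon^NDq_{N-1}\big).$$
The Sobolev space of order $s\geq0$ is the domain of $|H|^s$. On it, $(\varepsilon D-zB)^{-1}$ has norm $O(|\operatorname{Im}z|^{-1})$, uniformly in $\varepsilon$. By (A.1), in that space,
$$e^{-ik\cdot x}K_{g_\varepsilon}e^{ik\cdot x}=\sum_{l<N}\varepsilon^lb_l(x,\varepsilon k)+O\big(\varepsilon^N\langle k\rangle^{2s}\langle\varepsilon k\rangle^{-N}\big).$$

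The sum of the left side over $k$ is $(2\pi)^n\sqrt{\det h}\;k_{g_\varepsilon}$. For $N>2s+n$, the errors sum to $O(\varepsilon^{N-2s-n})$. Poisson summation gives
$$\sum_kb_l(x,\varepsilon k)=\varepsilon^{-n}\int b_l\,d\xi+O(\varepsilon^\infty).$$
Since $N$ and $s$ are arbitrary, (3.3) follows. All the estimates are uniform in compact families. ∎

*Remark A.2.* Let $a=0$. In normal coordinates and radially parallel frames, write $D=-i\sum_k\sigma^k(x)\partial_k+c(x)$. The Taylor coefficients of order $m$ of $\sigma^k$, and those of order $m-1$ of $c$, are universal polynomials of weight $m$ in $R,F,Q$ and their covariant derivatives [BGV92, Chapter 1]. As $q_l$ contains $l$ factors $D$, formula (A.2) shows that $e_l^0(g)$ is local covariant of weight $l$.

The only input from index theory is the variation formula for the eta invariant.

**Theorem A.3** ([APS75], [APS76, §2], [BF86, §2])**.** *Let $\Sigma$ be closed, let $Q=0$, and let $\theta$ be a real one-form. The constant term in the expansion of $(t/\pi)^{1/2}\operatorname{Tr}(\sigma(\theta)e^{-tD^2})$ as $t\searrow0$ equals $\frac1{2\pi}\int_\Sigma\theta\wedge I$.*

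Both numbers equal minus the derivative at $r=0$ of the reduced eta invariant of $D+r\sigma(\theta)$, taken modulo $\mathbb Z$. For the first this is the heat kernel formula for the variation. For the second it is the Atiyah–Patodi–Singer theorem on the cylinder $[0,r]\times\Sigma$. With our conventions, the sign can be checked on $S^1\times Y$, where the statement reduces to the Atiyah–Singer formula on $Y$. Exchanging $E_+$ and $E_-$ changes the sign of both numbers.
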